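\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\step}[1]{\medskip\noindent{\bf #1} - }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}

\title{The Monadic Theory of Cubes, Fourth Powers\\ and Fifth Powers is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the monadic second-order (MSO) theory of the natural numbers with order and with predicates for sets of powers. Elgot and Rabin proved in 1966 that the theory of the $k$-th powers is decidable for each single $k$. We show that the theory is undecidable when the cubes, fourth powers and fifth powers are present together. It is also undecidable for the single predicate formed by their union, and for the set of perfect powers with exponent at most $B$, for each $B\geq 13$. Assuming the $abc$ conjecture, the same holds for the set of all perfect powers. The proof writes an instance of Hilbert's tenth problem into the exponents of a product of $2\times 2$ matrices, and finds these exponents in the continued fraction of the slope of the curve $t^{5/4}$.
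\end{abstract}

\section{Introduction}

Monadic second-order logic over $(\N,<)$ is the logic of finite automata on infinite words, and its theory is decidable by a theorem of B\"uchi \cite{Bu62}. If we add unary predicates $P_1,\ldots,P_d\subseteq\N$, then deciding the theory amounts to deciding whether a given automaton accepts one fixed infinite word, namely the word recording which predicates hold at each position.

The question of which predicates preserve decidability goes back to Elgot and Rabin \cite{ER66}. They proved decidability for the factorials, for the set $k^{\N}$ of powers of $k$, and for the set
\[ N_k=\{n^k : n\geq 1\} \]
of $k$-th powers, each taken on its own. General criteria and many further decidable examples were given by Sem\"enov \cite{Se84}, Carton and Thomas \cite{CT02} and Rabinovich \cite{Ra07}.

Much less is known on the side of undecidability. B\"uchi and Landweber \cite{BL69} constructed a recursive predicate with an undecidable theory. They asked whether this can happen for a predicate of independent interest, and suggested the primes. The theory of the primes was later shown to be decidable under the linear case of Schinzel's hypothesis \cite{BJW93}. To our knowledge, the published recursive unary predicates with an undecidable MSO theory are all built for that purpose. The situation is different when addition is in the language. The first-order theories of $(\N,+,N_2)$ \cite{Pu57} and $(\N,+,2^{\N},3^{\N})$ \cite{HS22} are undecidable; see \cite{KNO26} for recent work on arithmetic theories of integer sequences.

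The work closest to ours is that of Berth\'e, Karimov, Nieuwveld, Ouaknine, Vahanwala and Worrell \cite{BK24}, who study several arithmetic predicates at once. They prove decidability for $(2^{\N},3^{\N},6^{\N})$ and for $(4^{\N},N_2)$, and, under Schanuel's conjecture, for $(2^{\N},3^{\N},5^{\N})$. They also consider the general problem in which the predicates are value sets of linear recurrence sequences, and show that it is at least as hard as long-standing open problems about such sequences. Nieuwveld and Ouaknine \cite{NO25} prove decidability for the value set of one simple non-degenerate recurrence with two dominant roots.

\subsection{Our Contributions}

We show that three of the predicates of Elgot and Rabin cannot be combined.

\begin{theorem}\label{mainThm}
The MSO theory of $(\N,<,N_3,N_4,N_5)$ is undecidable.
\end{theorem}

Since $n^k$ is a linear recurrence sequence, the general problem of \cite{BK24} is undecidable, even for three fixed sequences. We then pass to a single predicate. The question of B\"uchi and Landweber is informal, but the next result answers it with sets whose definitions do not refer to computation.

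\begin{theorem}\label{unionThm}
The MSO theory of $(\N,<,U)$ is undecidable for $U=N_3\cup N_4\cup N_5$, and for $U=N_2\cup N_3\cup\cdots\cup N_B$ whenever $B\geq 13$.
\end{theorem}

\begin{theorem}\label{abcThm}
If the $abc$ conjecture holds, then the MSO theory of $(\N,<,U)$ is undecidable for the set $U=\bigcup_{k\geq 2}N_k$ of all perfect powers.
\end{theorem}

Theorems~\ref{mainThm} and~\ref{unionThm} are unconditional. All three proofs use quantification over finite sets only.

Our encoding resembles the method by which Bell \cite{Be19} proved that emptiness is undecidable for polynomially ambiguous probabilistic automata on letter monotonic languages (see also \cite{BH08}). There, the unknowns of a Diophantine equation are the lengths of runs of letters. A run of length $x$ contributes the power $A^x$ of the matrix $A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and the equation becomes a condition on the entries of a product of such powers. Such powers also occur in our proof, but our runs are nested instead of consecutive, and the entries of the matrix product appear as distances in the word.

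Three difficulties arise. Firstly, Bell uses Kronecker products to multiply unknowns and to use one unknown several times, whereas we are confined to dimension two. We multiply by computing with inverses modulo a large integer, and we store each unknown in many exponents. Secondly, a finite automaton cannot compare two run lengths, so it cannot check that these copies agree. We store the exponents in the fourth powers and compare them by means of periodic patterns supplied by the cubes. Thirdly, the patterns come from curves and not from lines, so long runs behave irregularly. The formula must certify for itself that the runs it uses are short enough.

Continued fractions have been used to store instances of hard problems by Nguyen and Pak \cite{NP17}, and two independent irrational slopes are known to give undecidability in the presence of addition \cite{HT14}. Finite blocks of the sequences $\fl{n^c}$ modulo $m$ were studied in \cite{DD19}. We do not use the results of these papers.

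\section{Preliminaries}

\subsection{Linear Algebra}\label{linalg}

Let $A$ be as above, let $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and put
\[ M(a)=A^aS=\begin{pmatrix}a&1\\1&0\end{pmatrix}. \]
For positive integers $a_1,a_2,\ldots$ define $(q_k,q_{k-1})=(1,0)M(a_1)\cdots M(a_k)$. Thus $q_{-1}=0$, $q_0=1$ and $q_k=a_kq_{k-1}+q_{k-2}$. The sequence is nondecreasing, consecutive terms are coprime, and
\begin{equation}\label{growth}
q_{k+2}\geq (a_{k+2}+1)q_k\geq 2q_k .
\end{equation}
The \emph{continuant} $K(b_1,\ldots,b_m)$ is the top left entry of $M(b_1)\cdots M(b_m)$. If $(K,K')^T$ is the first column of $M(a_{k+1})\cdots M(a_{k+m})$, then $K$ and $K'$ are coprime and
\begin{equation}\label{cont}
q_{k+m}=Kq_k+K'q_{k-1}.
\end{equation}
Since $M(u)M(0)M(v)=A^uA^vS=M(u+v)$, we have
\begin{equation}\label{blocks}
\begin{aligned}
K(u)&=u, & K(u,0,v)&=u+v,\\
K(u,v)&=uv+1,\qquad & K(u,0,v,0,w)&=u+v+w .
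\end{aligned}
\end{equation}

\subsection{Monadic Second-Order Logic (MSO)}

MSO formulas quantify over elements and over sets of elements. The run of a finite automaton on an interval can be described in MSO by quantifying over finite sets. In particular, for fixed $m$, a formula can count modulo $m$ the elements of a definable set in an interval. It can therefore refer to the residue of a position modulo $m$, and select every $m$-th element of a definable set. If a structure with an undecidable MSO theory can be defined on a definable subset of a second structure, then the second structure also has an undecidable MSO theory.

\subsection{Digitised Lines and Curves}

The facts in this subsection are classical in substance. See \cite[Chapter~2]{Lo02} for Sturmian words, and \cite{Ja26} for the cubic relation between length and curvature. We prove them in the form we need.

A finite integer sequence $s_0,\ldots,s_n$ is \emph{straight} if there are reals $\rho,c$ with $0\leq s_i-\rho i-c\leq 1$ for all $i$. Its \emph{increments} are the numbers $s_{i+1}-s_i$. When all increments of a sequence lie in $\{a,a+1\}$, we call the index $i$ \emph{short} if $s_{i+1}-s_i=a$ and \emph{long} otherwise.

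\begin{lemma}\label{straight}
\begin{enumerate}
\item[(a)] Any two increments of a straight sequence differ by at most $2$.
\item[(b)] If a straight sequence has increments in $\{a,a+1\}$, then the increasing list of its long indices is straight.
\item[(c)] If such a sequence has two long indices at distance $g$, then it does not have $g+2$ consecutive short indices.
\item[(d)] If $|f''|\leq\kappa$ on $[0,n]$ and $\kappa n^3<1$, then $\fl{f(0)},\ldots,\fl{f(n)}$ is straight.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every increment lies in $[\rho-1,\rho+1]$.

(b) Put $\rho'=\rho-a$ and let $i_0<i_1<\cdots$ be the long indices. We may assume that there are at least two. Since $s_{i_m}=s_0+ai_m+m$, the inequalities at $i_m$ and $i_m+1$ give $0\leq s_0+m-c-\rho'i_m\leq\rho'$. This holds for two values of $m$, so $\rho'>0$. Dividing by $\rho'$ shows that the numbers $i_m-m/\rho'$ lie in an interval of length $1$.

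(c) The two long indices give $\rho'(g+1)\geq 1$. The short indices would give $\rho'(g+2)\leq 1$.

(d) Put $s_i=\fl{f(i)}$. For $i<j$ consider the closed interval with endpoints $(s_j-s_i\pm1)/(j-i)$. By the mean value theorem it contains a value of $f'$, and any two such values differ by at most $\kappa n<n^{-2}$. The endpoints are fractions with denominator at most $n$, so two disjoint intervals would be at distance at least $n^{-2}$. Hence the intervals meet pairwise, and so they have a common point $\rho$. The numbers $s_i-\rho i$ then differ pairwise by at most $1$.
\end{proof}

\begin{lemma}\label{sturm}
Let $\alpha\in(0,1)$ be irrational and put $w_\beta(i)=\fl{\beta+(i+1)\alpha}-\fl{\beta+i\alpha}$.
\begin{enumerate}
\item[(a)] For $a\in\Z$, round $\beta+(a+\alpha)i$ always down or always up, for $i\in\Z$. The increments are $a$ and $a+1$, and both occur. The long indices form a sequence of the same kind with slope $1/\alpha$.
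\item[(b)] For each factor of some $w_\beta$ and each $y\geq1$ there is $\ell$ such that, in any $\ell$ consecutive positions of any $w_{\beta'}$, this factor occurs at a position in each residue class modulo $y$.
\item[(c)] For each $\ell$ there is $\eta>0$ with the following property. For any $\beta$ and any $\varepsilon_0,\ldots,\varepsilon_\ell\in[-\eta,\eta]$ there is $\beta'$ with $\fl{\beta+i\alpha+\varepsilon_i}=\fl{\beta'+i\alpha}$ for $0\leq i\leq\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The long indices are $\lceil(m-\beta)/\alpha\rceil-1$ when rounding down and $\fl{(m-\beta)/\alpha}$ when rounding up, for $m\in\Z$.

(b) The factor occurs at position $i$ of $w_{\beta'}$ whenever $\beta'+i\alpha$ lies, modulo $1$, in a certain interval of positive length. Finitely many translates of this interval by consecutive multiples of $y\alpha$ cover the circle.

(c) Take $4\eta$ smaller than the distance from $\Z$ of each of $\alpha,2\alpha,\ldots,\ell\alpha$. If no $\beta+i\alpha$ is within $\eta$ of an integer, take $\beta'=\beta$. If $\beta+i_0\alpha$ is, then all the others are more than $3\eta$ from $\Z$, and we take $\beta'=\beta+\varepsilon_{i_0}$.
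\end{proof}

\subsection{Undecidable Problems}

By the negative solution of Hilbert's tenth problem \cite{Mat}, it is undecidable whether an integer polynomial has a zero in nonnegative integers. Substitute $(x_i-1)/30$ for the $i$-th variable and clear denominators. It follows that it is undecidable whether $P\in\Z[x_1,\ldots,x_n]$ has a zero in \emph{admissible} integers, by which we mean positive integers congruent to $1$ modulo $30$. We will reduce this to the following problem about the product $A^{a_1}S\cdots A^{a_r}S$.

\begin{prob}[Continuant Problem]\label{cp}
We are given $r\geq1$, a set $E\subseteq\{1,\ldots,r\}^2$, sets $O,D\subseteq\{1,\ldots,r\}$ with $D\neq\emptyset$, and $j\in\{1,\ldots,r\}$. Decide whether there are admissible $a_1,\ldots,a_r$ and an integer $y$ such that:
\begin{enumerate}
\item[(C1)] for $(k,l)\in E$ we have $a_k=a_l$, and this number is coprime to $q_{k-1}q_{l-1}$;
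\item[(C2)] $a_k=1$ for $k\in O$;
\item[(C3)] $y>q_j$, and $y$ divides $q_k$ for all $k\in D$.
\end{enumerate}
\end{prob}

\section{The monadic theory of three sets of powers}

By counting the fourth powers and the cubes up to $t^5$, a formula can read $\fl{t^{5/4}}$ and $\fl{t^{5/3}}$ modulo $30$. We only use the orders of magnitude of the curvatures of these two curves, so we prove a more general statement. We write $f\asymp g$ if $f/g$ lies between two positive constants for all large arguments. The exceptional set $X$ below is needed only for Theorem~\ref{abcThm}.

\begin{proposition}\label{curves}
Let $\varphi,\psi:[0,\infty)\to\mathbb{R}$ be twice continuously differentiable for large $t$, with
\[ \varphi''(t)\asymp t^{-\sigma},\qquad \psi''(t)\asymp t^{-\tau},\qquad 0<\tfrac32\tau<\sigma<1 . \]
Let $X\subseteq\N$ satisfy $|X\cap[t,2t]|=o(t^{\sigma-\tau})$. Let $\chi_\varphi,\chi_\psi:\N\to\Z/30\Z$ agree outside $X$ with $\fl{\varphi(t)}$ and $\fl{\psi(t)}$ modulo $30$. Then the MSO theory of $(\N,<,X,\chi_\varphi,\chi_\psi)$ is undecidable, where each of $\chi_\varphi,\chi_\psi$ is given by $30$ unary predicates.
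\end{proposition}

We first deal with the arithmetic part of the reduction.

\begin{lemma}\label{cplemma}
The Continuant Problem is undecidable.
\end{lemma}

\begin{proof}
Let $P\in\Z[x_1,\ldots,x_n]$ with $n\geq1$. We construct an instance that is solvable if and only if $P$ has an admissible zero.

\step{Replacing multiplication by inversion}
We first compute a system $\mathcal E$ of equations of the forms
\[ u+v=0,\qquad u+v+w=0,\qquad uv+1=0, \]
whose unknowns include $x_1,\ldots,x_n$ and a further unknown $e$, such that:
\begin{enumerate}
\item[(i)] in any commutative ring, a solution with $e=1$ satisfies $P(x_1,\ldots,x_n)=0$;
\item[(ii)] each zero of $P$ in positive integers extends to a solution in nonzero rationals with $e=1$.
\end{enumerate}
Using auxiliary unknowns for negatives, we can express $u=v$, $w=u+v$ and $uv=1$. We can then express $w=Q(u)$, where $Q(u)=u^2+u$, by the classical identity
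\[ \frac1u=\frac1{u+e}+\frac1w . \]
We require $e+e$ to have an inverse, and express $w=uv$ by $Q(u+v)=Q(u)+Q(v)+w+w$. Finally, we write $P=F-G$ with $F,G$ nonzero polynomials with nonnegative integer coefficients. We evaluate $F$ and $G$ from $e,x_1,\ldots,x_n$ by additions and multiplications, and equate the results. Each step is sound in every commutative ring, which gives (i). At a positive zero of $P$, every unknown is a positive rational or the negative of one, which gives (ii).

\step{Writing the system into a matrix product}
Introduce one more unknown $o$. To the three forms of equation associate the \emph{blocks} $(u,o,v)$, $(u,o,v,o,w)$ and $(u,v)$ respectively. Let $d$ be the degree of $P$ plus the sum of the absolute values of its coefficients (we may assume $P\neq0$). Then $\prod_i(x_i+1)^d>|P(x_1,\ldots,x_n)|$ for all positive integers $x_i$. List the following blocks in order:
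\begin{itemize}
\item $d$ copies of the block $(x_i)$, for each $i$;
\item the empty block;
\item the block $(o)$, followed by the blocks of all equations of $\mathcal E$.
\end{itemize}
Put one unlabelled cell, a \emph{spacer}, in front of every block, and number all cells $1,\ldots,r$. Let $j=2nd$ be the last cell of the first group, so that $j+1$ is the spacer of the empty block. Let $E$ consist of the pairs of cells labelled by the same unknown, and let $O$ be the set of cells labelled $e$. Let $D$ consist of $j+1$ and the last cell of every later block.

\step{From a solution to a zero}
A solution of this instance gives each unknown a value, with $e=1$. Consider a block of the third group, occupying cells $k+1,\ldots,k+m$. Both $k-1$ and $k+m$ lie in $D$. As $y$ divides $q_{k-1}$, the number $q_k$ is invertible modulo $y$. By (\ref{cont}), $y$ divides the continuant of the block. By (\ref{blocks}), $o\equiv0$ and $\mathcal E$ holds modulo $y$. Hence $y$ divides $P(x_1,\ldots,x_n)$. By (\ref{growth}),
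\[ y>q_j\geq\prod_i(x_i+1)^d>|P(x_1,\ldots,x_n)|, \]
so $(x_1,\ldots,x_n)$ is an admissible zero.

\step{From a zero to a solution}
We use the spacers to obtain coprimality. Suppose that $a_1,\ldots,a_{k-1}$ are chosen, that $k$ is a spacer, and that the values in the following block, of length $m\leq5$, are given. Let $\Pi$ be a finite set of primes $p\geq7$, none dividing $q_{k-1}$. We claim that $a_k$ can be chosen admissible so that no $p\in\Pi$ divides any of $q_k,\ldots,q_{k+m}$. Indeed, $q_k$ runs through all classes modulo $p$ as $a_k$ does. By (\ref{cont}) and the coprimality of $K$ and $K'$, each of the $m+1$ numbers vanishes modulo $p$ for at most one class of $a_k$. At most six classes are excluded, and the Chinese remainder theorem proves the claim.

Let $(x_1,\ldots,x_n)$ be an admissible zero, and extend it as in (ii). Fill the cells $1,\ldots,j$ using the claim, with $\Pi$ the set of prime factors of $x_1\cdots x_n$. Prime factors of admissible integers are at least $7$, so this is allowed.

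Choose a prime $y>\max(q_j,5)$ that divides no numerator or denominator in the rational solution. Represent each unknown of $\mathcal E$ by an admissible integer congruent to its value modulo $y$, keeping the values of the $x_i$ and $e=1$. Represent $o$ by an admissible multiple of $y$. Now let $\Pi$ be the set of primes other than $y$ that divide one of these integers. Since $y\nmid q_j$ and $\gcd(q_j,q_{j-1})=1$, we can choose an admissible $a_{j+1}$ such that $q_{j+1}$ is divisible by $y$ and by no prime in $\Pi$. Choose the remaining spacers by the claim.

Condition (C2) is clear, and (C3) follows block by block from (\ref{cont}) and (\ref{blocks}). For (C1), only the prime $y$ remains to be considered, and it divides only the value of $o$. Let $l$ be a cell labelled $o$ in a block with spacer $k$. Modulo $y$, the number $q_{l-1}$ is one of $q_k$, $uq_k$ and $(u+v)q_k\equiv-wq_k$. None of these is zero.
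\end{proof}

\subsection{Proof of Proposition~\ref{curves}}

\begin{proof}
We first outline the argument. On a short interval, the increments of $\fl{\varphi}$ look like a Sturmian word. Its nested run lengths are the partial quotients $a_1,a_2,\ldots$ of the slope $\varphi'$, and its blocks have lengths $q_1,q_2,\ldots$. The slope $\varphi'$ changes so slowly that these numbers stay fixed while $\psi'$ passes through all values modulo $30$. When $\psi'$ is close to $1+1/y$ modulo $30$, the increments of $\fl{\psi}$ mark an arithmetic progression of difference $y$. Conditions (C1) and (C3) become coincidences between such progressions and the block boundaries. Two further coincidences bound the scale, first for $\varphi$ and then for $\psi$.

Fix a constant $\Lambda\geq1$ with $\max\psi''\leq\Lambda\min\psi''$ on $[t,2t]$ for all large $t$, and an integer $h$ with $8^h>16\cdot9^3\Lambda$. These depend only on $\psi$. Given an instance of Problem~\ref{cp}, put $R=r+2h$.

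\step{Encoding the Continuant Problem in MSO}
A \emph{window} is a finite interval $W\subseteq\N$ disjoint from $X$. We define sets $W=T_0\supseteq T_1\supseteq\cdots\supseteq T_R$. A \emph{$k$-gap} is an interval $[t,t')$ whose endpoints $t,t'$ are consecutive elements of $T_k$. Its \emph{length} is $t'-t$. Its \emph{weight} is
\[ \fl{\varphi(t+1)}-\fl{\varphi(t)}\quad\text{if }k=0,\qquad |T_{k-1}\cap[t,t')|\quad\text{if }k\geq1 . \]
A gap is \emph{short} if its weight is $1$ modulo $30$, and \emph{long} if its weight is $2$ modulo $30$. We let $T_{k+1}$ be the set of left endpoints of long $k$-gaps.

For $t,t+1\in W$, call $t$ \emph{silent} if $\fl{\psi(t+1)}-\fl{\psi(t)}$ is $1$ modulo $30$, and a \emph{tick} if it is $2$ modulo $30$. A \emph{train} is an interval that begins and ends with distinct ticks and consists of ticks and silent points. A \emph{clock} is a train inside $[\min T_r,\max T_r]$ with two properties: the distances between consecutive ticks are all congruent modulo $3$, and $[t,t')$ contains at most one element of $T_r$ whenever $t,t'$ are consecutive ticks.

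A clock \emph{measures} the level $m\geq1$ if there is a long $m$-gap $[t,t')$ as follows. List $T_{m-1}\cap(t,t']$ as $z_0<\cdots<z_n$. Then $z_0$ and $z_n$ are ticks of the clock, no other $z_i$ is a tick, and some $z_i+1$ is a tick of the clock.

We call $W$ \emph{good} if the following hold.
\begin{enumerate}
\item[(W1)] For $0\leq k\leq R$, every $k$-gap is short or long.
\item[(W2)] Some $R$-gap consists of silent points.
\item[(W3)] Some train has exactly three ticks, which are the endpoints of two adjacent short $R$-gaps.
\item[(W4)] For each $(k,l)\in E$, some clock measures both $k$ and $l$.
\item[(W5)] For each $k\in O$, some $k$-gap has weight exactly $1$.
\item[(W6)] Some clock contains a $j$-gap consisting of silent points and, for each $k\in D$, has ticks at both endpoints of some short $k$-gap.
\end{enumerate}
These conditions involve only order and counting modulo constants. We can therefore compute an MSO sentence $\Phi$ stating that there are good windows with arbitrarily large minimum. By Lemma~\ref{cplemma}, it suffices to show that $\Phi$ holds if and only if the instance is solvable.

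In the next three steps, $W$ is a good window and $t_0=\min W$ is large enough in terms of $\varphi$, $\psi$ and $R$.

\step{A good window contains a small gap}
By Lemma~\ref{straight}(a) and (d), consecutive increments of $\fl{\varphi}$ on $W$ differ by at most $2$, and likewise for $\fl{\psi}$. By (W1), there is $a_0$ such that all short $0$-gaps have weight $a_0$ and all long ones have weight $a_0+1$. In the same way, $\fl{\psi}$ has constant increments on any interval of silent points. On a train it has increments $a$ at the silent points and $a+1$ at the ticks, for some $a$.

Thus $\varphi(t+1)-\varphi(t)$ varies by less than $3$ on $W$. Since $\sigma<1$, we have $\varphi'(2t_0-1)-\varphi'(t_0+1)\to\infty$, and so $W\subseteq[t_0,2t_0]$. Let $\kappa\asymp t_0^{-\tau}$ be the minimum of $\psi''$ on $[t_0,2t_0]$.

If $[t,t+2n)$ is silent, then
\[ \kappa n^2\leq\psi(t)-2\psi(t+n)+\psi(t+2n)<2 . \]
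The $R$-gap in (W2) therefore has length at most $L=2\sqrt{2/\kappa}+1$. It contains a $k$-gap for every $k\leq R$. On $[t_0,2t_0]$ we have
\begin{equation}\label{small}
\varphi''L^3=O\big(t_0^{3\tau/2-\sigma}\big)=o(1).
\end{equation}

\step{The gaps compute a matrix product}
We prove the following two statements for $0\leq k\leq R$, by induction on $k$.
\begin{enumerate}
\item[$(\mathrm A_k)$] Short $k$-gaps have a common weight $a_k$ and length $q_k$. Long $k$-gaps have weight $a_k+1$ and length $q_k+q_{k-1}$. For $k\geq1$, the number $a_k$ is admissible.
\item[$(\mathrm B_k)$] Let $s^{(k)}$ be an integer sequence with one term for each element of $T_k$, whose increments are the weights of the $k$-gaps. For every constant $C$, if $t_0$ is large enough, then the part of $s^{(k)}$ belonging to any interval of length at most $CL$ is straight.
\end{enumerate}
We have proved $(\mathrm A_0)$, and $(\mathrm B_0)$ follows from (\ref{small}) and Lemma~\ref{straight}(d). Let $k\geq1$ and assume both statements for $k-1$.

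All $(k-1)$-gaps have length at most $2q_{k-1}\leq2L$. Up to an additive constant, $s^{(k)}$ is the list of long indices of $s^{(k-1)}$. Given an interval, extend it by $2L$ on the right and apply $(\mathrm B_{k-1})$ and Lemma~\ref{straight}(b). This proves $(\mathrm B_k)$.

A $k$-gap of weight $g$ consists of one long $(k-1)$-gap followed by $g-1$ short ones. Its length is therefore $gq_{k-1}+q_{k-2}$, and it remains to control the weights. Take a $k$-gap of length at most $L$, and let $a_k$ be the admissible integer such that its weight is $a_k$ or $a_k+1$. Then $a_kq_{k-1}\leq L$.

Let $G$ be any $k$-gap of weight $g\in\{a_k,a_k+1\}$, and let $G'$ be an adjacent $k$-gap, of weight $g'$. Any $2g+3$ consecutive $(k-1)$-gaps have total length at most $7a_k\cdot2q_{k-1}\leq14L$, so $s^{(k-1)}$ is straight on them. Suppose that $g'\geq g+3$. Take $G$, the long $(k-1)$-gap that starts at its right endpoint, and the $g+2$ short $(k-1)$-gaps of $G'$ nearest to $G$. These are $2g+3$ consecutive $(k-1)$-gaps, and they contradict Lemma~\ref{straight}(c). If instead $g\geq g'+3$, then $G\cup G'$ and the following long $(k-1)$-gap give the same contradiction with the roles exchanged. So $|g-g'|\leq2$, and (W1) forces $g'\in\{a_k,a_k+1\}$. Passing from gap to gap proves $(\mathrm A_k)$.

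\step{Clocks are periodic and verify the instance}
Put $q=q_R\geq2$. The three ticks in (W3) are $t$, $t+q$ and $t+2q$ for some $t$. Subtract from $\psi$ a linear function with integer coefficients, to obtain $f$ with $\fl{f(t+iq)}=i-1$ and $\fl{f(t+iq+1)}=i$ for $i=0,1,2$. There are reals $u_i\in(t+iq,t+iq+1]$ with $f(u_i)=i$. The numbers $d_1=u_1-u_0$ and $d_2=u_2-u_1$ lie in $(q-1,q+1)$. The second divided difference of $f$ at $u_0,u_1,u_2$ is half a value of $f''=\psi''$, so
\[ \frac{\kappa}{2}\leq\frac{1/d_2-1/d_1}{d_1+d_2}=\frac{d_1-d_2}{d_1d_2(d_1+d_2)}\leq\frac1{(q-1)^3}. \]
Hence $\kappa q_R^3\leq16$. By (\ref{growth}) we have $q_R\geq2^hq_r$, and the choice of $h$ gives
\begin{equation}\label{calib}
\Lambda\kappa(9q_r)^3<1 .
\end{equation}

Now consider a clock. The interval between two consecutive ticks is covered by at most two $r$-gaps, so it has length at most $4q_r$. Let $t<t'<t''$ be consecutive ticks. By (\ref{calib}) and Lemma~\ref{straight}(d), $\fl{\psi}$ is straight on $[t,t''+1]$. By parts (b) and (a) of that lemma, $t'-t$ and $t''-t'$ differ by at most $2$. They are congruent modulo $3$, so they are equal. Thus the ticks of a clock form an arithmetic progression, whose difference we call its \emph{period}.

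Suppose that a clock of period $p$ measures $m$. By $(\mathrm A_m)$ and $(\mathrm A_{m-1})$, the points in the definition are $z_i=z_0+iq_{m-1}$ for $0\leq i\leq a_m$. Since $p$ divides some $iq_{m-1}+1$, it is coprime to $q_{m-1}$. Since $a_m$ is the least positive $i$ with $p\mid iq_{m-1}$, we get $a_m=p$. So (W4) gives (C1). Clearly (W5) gives (C2). Let $y$ be the period of the clock in (W6). Then $y$ divides $q_k$ for $k\in D$, and the silent $j$-gap shows that $y-1\geq q_j$. This is (C3). We have shown that if $\Phi$ holds, then the instance is solvable.

\step{A solution gives good windows}
Let $a_1,\ldots,a_r,y$ be a solution. Put $a_{r+1}=\cdots=a_R=1$, and let $\alpha$ be the irrational number with continued fraction
\[ \alpha=[0;a_1,\ldots,a_R,3,3,3,\ldots]. \]
First apply the definition of gaps on all of $\Z$, with a line $\beta+(1+\alpha)t$ in place of $\varphi$. By repeated use of Lemma~\ref{sturm}(a), the $k$-gaps for $1\leq k\leq R$ have weights $a_k$ and $a_k+1$, and both occur. So (W1) holds for this line. Two adjacent short $R$-gaps occur, because the next partial quotient is $3$. All these gaps have bounded length, and each is determined by a factor of $w_\beta$ of bounded length.

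We next transfer this picture to $\varphi$. Let $\ell$ be a large constant, depending on the solution, and let $\eta$ be given by Lemma~\ref{sturm}(c). As $\varphi'$ is continuous and tends to infinity, there are arbitrarily large reals $t_1$ with $\varphi'(t_1)\in1+\alpha+30\Z$. For a small constant $\delta>0$, the slope $\varphi'$ stays within $\eta/\ell$ of $\varphi'(t_1)$ on $[t_1,t_1+\delta t_1^\sigma]$. This interval contains $o(t_1^{\sigma-\tau})$ points of $X$. It therefore contains a window $W$ with $|W|/t_1^\tau\to\infty$ as $t_1\to\infty$.

By Lemma~\ref{sturm}(c), any $\ell$ consecutive $0$-gaps of $W$ show the same pattern of short and long gaps as one of the lines above. Since $\ell$ is large, the gaps of all levels up to $R$ also agree locally with those of such a line. The only exception is that a bounded number of final gaps at each level may be lost at the right end of $W$. Hence $W$ satisfies (W1) and (W5).

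It remains to find the trains. For large $t_1$, the slope $\psi'$ increases by more than $30$ on the middle third of $W$. Fix an integer $p\geq1$, and choose a real $t^*$ there with $\psi'(t^*)=b+1/p$, where $b\equiv1\pmod{30}$. For $t\in[t^*,t^*+2\ell+2]$ we have
\[ \psi(t)=bt+t/p+\beta+\varepsilon(t), \]
where $\beta$ is a constant, $\varepsilon$ is increasing, and $0\leq\varepsilon<1/p$ if $t_1$ is large. For integers $t$ in this range,
\[ \fl{\psi(t)}=bt+\left\lfloor\frac{t+\fl{p\beta+p\varepsilon(t)}}{p}\right\rfloor . \]
The inner floor is monotone and takes at most two values, so it is constant on $\ell+1$ consecutive integers. We obtain $\ell$ consecutive points of $W$ among which the ticks are exactly one residue class modulo $p$, and all other points are silent. The same argument with $\psi'(t^*)=b$ gives $\ell$ consecutive silent points. These contain an $R$-gap, which proves (W2).

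Trim the stretch of period $p$ to its first and last ticks. This gives a train, and the train is a clock if $p\leq q_r$. We need only finitely many periods and finitely many configurations of gaps, all determined by the solution. By Lemma~\ref{sturm}(b), we may take $\ell$ so large that each configuration occurs well inside each train, in every position modulo its period. We now make the following choices.
\begin{itemize}
\item For (W3), take $p=q_R$ and two adjacent short $R$-gaps starting at a tick. The part of the train between their outer endpoints has exactly three ticks.
\item For (W4) and $(k,l)\in E$, take $p=a_k=a_l\leq q_r$. For each $m\in\{k,l\}$, take a long $m$-gap whose point $z_0$ is a tick. Since $p$ is coprime to $q_{m-1}$, the clock measures $m$.
\item For (W6), take $p=y$, which is at most $q_r$ because $D\neq\emptyset$. For each $k\in D$, take a short $k$-gap starting at a tick. It ends at a tick because $y\mid q_k$. Also take a short $j$-gap starting just after a tick. It is silent because $y>q_j$.
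\end{itemize}
So $W$ is good. Since $t_1$ can be arbitrarily large, $\Phi$ holds.
\end{proof}

\subsection{Proof of Theorem~\ref{mainThm}}

\begin{proof}
Identify $t\in\N$ with the element $t^5$ of the definable set $\{0\}\cup N_5$. The numbers of elements of $N_4$ and of $N_3$ that are at most $t^5$ are $\fl{t^{5/4}}$ and $\fl{t^{5/3}}$, and their residues modulo $30$ are definable. Take $\varphi(t)=t^{5/4}$, $\psi(t)=t^{5/3}$ and $X=\emptyset$. Then $\sigma=\frac34$ and $\tau=\frac13$, so $\frac32\tau=\frac12<\sigma$ and Proposition~\ref{curves} applies.
\end{proof}

The same proof works for $N_i,N_j,N_k$ whenever $i<j<k<2i$ and $3(2-k/i)<2(2-k/j)$. We will also use $(i,j,k)=(7,11,13)$, for which $\sigma=\frac9{11}$ and $\tau=\frac17$.

\section{The monadic theory of a single set of powers}

A union of sets of powers does not say which exponent each element has. We recover enough of this information from power residues.

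\subsection{Proof of Theorem~\ref{unionThm}}

\begin{proof}
Write $U=\bigcup_{e\in H}N_e$. Let $(i,j,k)$ be $(3,4,5)$ if $H=\{3,4,5\}$, and $(7,11,13)$ if $H=\{2,\ldots,B\}$. In both cases, the only element of $H$ dividing $m\in\{i,j,k\}$ is $m$ itself. By Dirichlet's theorem, there is a prime $p$ such that every $e\in H$ divides $p-1$. Let $g$ be a primitive root modulo $p$, and consider the definable sets
\[ U_m=\{x\in U: x\equiv g^m \pmod p\},\qquad m\in\{i,j,k\}. \]
For $e\in H$, the class $g^m$ is an $e$-th power modulo $p$ only if $e$ divides $m$. So $U_m$ consists exactly of the powers $s^m$ with $s\geq1$ and $s^m\equiv g^m$. Their bases $s_0<s_1<\cdots$ fill $m$ residue classes modulo $p$, and thus $s_{n+m}=s_n+p$. Selecting every $m$-th element of $U_m$ defines the set
\[ V_m=\{(pt+c_m)^m:t\in\N\},\qquad\text{where }c_m=s_0\in\{1,\ldots,p-1\}. \]
Identify $t$ with $(pt+c_k)^k\in V_k$. For $m\in\{i,j\}$, the number of elements of $V_m$ up to this point is $\fl{f_m(t)}$, where
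\[ f_m(t)=\frac{(pt+c_k)^{k/m}-c_m}{p}+1,\qquad f_m''(t)\asymp t^{-(2-k/m)} . \]
Apply Proposition~\ref{curves} with $\varphi=f_j$, $\psi=f_i$ and $X=\emptyset$.
\end{proof}

\subsection{Proof of Theorem~\ref{abcThm}}

The $abc$ conjecture states that for each $\varepsilon>0$ there is $C_\varepsilon$ such that coprime positive integers with $a+b=c$ satisfy $c\leq C_\varepsilon\operatorname{rad}(abc)^{1+\varepsilon}$. Here $\operatorname{rad}$ is the product of the distinct prime factors.

\begin{proof}
Let $U$ be the set of all perfect powers. Choose $p$ and $g$ as in the previous proof for $H=\{2,\ldots,26\}$, and define $U_m$ for $m\in\{7,11,13\}$ by the same formula. Now $U_m$ consists of the numbers $s_0^m<s_1^m<\cdots$ and some further elements, which we call \emph{strays}. Each stray is a power with exponent at least $27$.

Let $x<x'$ be strays. Apply the $abc$ conjecture to $x+(x'-x)=x'$ after dividing by $\gcd(x,x')$. This gives
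\[ x'\leq C_\varepsilon\big((x')^{2/27}(x'-x)\big)^{1+\varepsilon}. \]
Since $\frac{25}{27}>\frac{12}{13}$, the ratio $(x'-x)/x^{12/13}$ tends to infinity with $x$. Consecutive numbers $s_n^m$ near $x$ differ by $O(x^{12/13})$. So, after we remove finitely many strays from $U_m$, no interval $[s_{n-1}^m,s_{n+1}^m]$ contains two strays and no stray lies below $s_0^m$. Removing a fixed finite set preserves definability.

Choose a prime $p'>p$ with $p'\not\equiv1\pmod m$. The residues of $s_n^m$ modulo $p'$ are periodic in $n$. Consecutive residues differ, because $0<s_{n+1}-s_n<p'$ and taking $m$-th powers is injective modulo $p'$. Let a finite automaton scan $U_m$ in increasing order. After accepting $n$ elements, it \emph{accepts} the next element if that element is congruent to $s_n^m$ modulo $p'$, and \emph{rejects} it otherwise.

By induction on $n$, a stray between $s_{n-1}^m$ and $s_n^m$ is either rejected, or accepted in place of $s_n^m$, which is then rejected. Nothing else is rejected. Call $[z,z']$ \emph{doubtful} if $z'$ is rejected and $z$ is its predecessor in $U_m$. If the accepted elements are $z_0<z_1<\cdots$, then for each $n$ either $z_n=s_n^m$ or $[z_n,s_n^m]$ is doubtful.

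We now repeat the previous proof, using every $m$-th accepted element in place of $V_m$. Let $X$ be the definable set of those $t$ whose representative lies in a doubtful interval, for any of the three values of $m$. For $t\notin X$, the representative is $(pt+c_{13})^{13}$, and the two counts are $\fl{f_{11}(t)}$ and $\fl{f_7(t)}$ as before. There are $O(x^{1/27}\log x)$ strays up to $x$. Each produces one doubtful interval, which has length $O(x^{12/13})$. For $x\asymp t^{13}$, such an interval contains a bounded number of representatives of elements of $[t,2t]$. Hence
\[ |X\cap[t,2t]|=O(t^{13/27}\log t)=o(t^{9/11-1/7}), \]
and Proposition~\ref{curves} applies.
\end{proof}

\section{Conclusion}

One set of powers has a decidable monadic theory, and three sets can have an undecidable one. We have not settled the case of two sets $N_i,N_j$, and in particular that of the squares and the cubes. These give the single curve $t^{3/2}$, while our proof needs one curve to store the exponents and another to compare them. A second question is whether the $abc$ conjecture can be removed from Theorem~\ref{abcThm}. We use it only to show that perfect powers with large exponents do not lie close together.

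\end{document}
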